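\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\cc}{\mathfrak c}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}

\begin{document}

\title[Countably compact groups and Bessel's inequality]{Countably compact groups without convergent sequences from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\ZFC$ theorem of Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah that $2^{\cc}$ has an infinite countably compact subgroup in which all convergent sequences are trivial. An application of Bessel's inequality takes the place of their special family of ultrafilters, and the same argument covers torsion-free groups.
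\end{abstract}

\maketitle

\section{Introduction}

Nov\'ak \cite{No} and Terasaka \cite{Te} showed that neither countable compactness nor pseudocompactness is preserved by products of two spaces. Among topological groups pseudocompactness is productive, by a theorem of Comfort and Ross \cite{CR}. The other case became a well-known problem.

\begin{question}[Comfort \cite{Co}]\label{q:comfort}
Can the product of two countably compact groups fail to be countably compact?
\end{question}

Consistent examples are due to van Douwen \cite{vD} and to Hart and van Mill \cite{HvM}. Van Douwen reduced the problem to the Boolean case of the next one.

\begin{question}[van Douwen \cite{vD}]\label{q:vd}
Can an infinite countably compact group have only trivial convergent sequences?
\end{question}

Under $\CH$ such a group had already been found by Hajnal and Juh\'asz \cite{HJ}, and random reals also produce one (see \cite{ST}). Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a and Shelah \cite{HMRS} answered both questions positively in $\ZFC$. They build $\cc$ ultrafilters from an almost disjoint family and a partition of $\omega$ into rapidly growing blocks, and show that countably many linearly independent sequences become jointly independent on sets from these ultrafilters. A further recursion then gives a character satisfying countably many limit equations. Their theorem has been strengthened in \cite{TT,RST}. Recently Trianon Fraga and Rodrigues \cite{FR} carried the block method over to torsion-free groups, using a uniform Kronecker lemma and a fusion of approximate characters.

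\smallskip

The proof given here needs no special ultrafilters, no linearly independent subsequences and no limit equations. From \cite{HMRS} it keeps the bookkeeping: the $\alpha$-th sequence involves only generators below $\alpha$, and each coordinate is controlled only on a countable set of generators closed under this dependence. From \cite{HJ} it takes the way cluster points are found, by making each sequence dense on a set of coordinates. The new step is the choice of the coordinates. Each has to be independent of fewer than $\cc$ earlier ones, a requirement usually met by assuming $\CH$ or Martin's Axiom. Once independence is expressed as orthogonality, it can be met by counting, since a vector is orthogonal to all but countably many members of an orthonormal family.

\smallskip

Section 2 sets up the notation and states the two classical facts we use, and Section 3 proves the counting lemma. Section 4 constructs the group and derives the answer to Question \ref{q:comfort}. In Section 5 we note that the main theorem of \cite{FR} follows in the same way.

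\section{Notation and terminology}

All spaces are Hausdorff. The \emph{cluster points} of a sequence $\langle y_k:k\in\omega\rangle$ are the elements of $\bigcap_m\overline{\{y_k:k\geqslant m\}}$. A space is \emph{countably compact} if each one-to-one sequence in it has a cluster point. A sequence is \emph{trivial} if it is eventually constant. Every non-trivial convergent sequence has a one-to-one subsequence, so only one-to-one sequences will concern us.

\medskip

A \emph{character} of an Abelian group $V$ is a homomorphism into the unit circle $\T\subseteq\mathbb C$. Characters of subgroups extend to $V$. If $V$ is countably infinite, its characters form an infinite compact metrizable group $\widehat V$, whose Haar probability measure $\mu$ is non-atomic and satisfies
\begin{equation}\label{e:haar}
\int\Phi(a)\overline{\Phi(b)}\,d\mu(\Phi)=0\qquad\text{for distinct }a,b\in V.
\end{equation}
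We regard $2$ as the multiplicative group $\{-1,1\}$. The main theorem involves only the \emph{Boolean} groups $[X]^{<\omega}$, with symmetric difference as the operation. Their characters take values in $2$, and for $V=[\omega]^{<\omega}$ the space $(\widehat V,\mu)$ is $2^\omega$ with the coin-tossing measure.

\medskip

Let $p$ be an arbitrary free ultrafilter on $\omega$. For $g$ in the space $\ell_\infty$ of bounded complex sequences put
\[
A_n(g)=8^{-n}\sum_{k<8^n}g(k)\qquad\text{and}\qquad M(g)=p\text{-}\lim_{n} A_n(g).
\]
The functional $M$ is linear and positive, $M(1)=1$, and $|M(g)|\leqslant\limsup_k|g(k)|$. Thus $\langle g,h\rangle=M(g\bar h)$ is a positive semidefinite Hermitian form on $\ell_\infty$, and orthogonality in $\ell_\infty$ will refer to this form. Bessel's inequality $\sum_i|\langle g_i,h\rangle|^2\leqslant\langle h,h\rangle$, valid for orthonormal $g_i$, gives the first fact.

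\begin{fact}\label{f:bessel}
Each $h\in\ell_\infty$ is orthogonal to all but countably many members of any orthonormal family.
\end{fact}

\begin{fact}[Mycielski \cite{My}]\label{f:myc}
Let $\mu$ be a non-atomic Borel probability measure on a compact metrizable space $X$, and let $R\subseteq X\times X$ have measure $1$. Then there is $P\subseteq X$ of size $\cc$ such that $(x,y)\in R$ for all distinct $x,y\in P$.
\end{fact}

Mycielski's theorem is usually stated for Lebesgue measure on $[0,1]$, to which every such $\mu$ is isomorphic \cite[Theorem 17.41]{Ke}. The instance needed for the main theorem is also proved directly in Remark \ref{r:direct}.

\section{Characters as orthonormal families}

The construction rests on the following lemma.

\begin{lemma}\label{l:main}
Let $\mathcal F$ be a countable family of one-to-one sequences in an infinite Abelian group $V$, and let $\mathcal B\subseteq\ell_\infty$ have size less than $\cc$. Then $V$ has a character $\Phi$ such that $\langle\Phi\circ f,h\rangle=0$ for all $f\in\mathcal F$ and $h\in\mathcal B$.
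\end{lemma}

\begin{proof}
Since characters extend, we may assume that $V$ is countably infinite. We start with Weyl's second moment argument \cite{We}. For $f\in\mathcal F$, expanding the square and using \eqref{e:haar} gives
\[
\iint\bigl|A_n\bigl((\Phi\overline\Psi)\circ f\bigr)\bigr|^2\,d\mu(\Phi)\,d\mu(\Psi)=8^{-n}.
\]
These integrals have a finite sum, so the integrands tend to $0$ almost everywhere. Hence almost every pair $(\Phi,\Psi)$ satisfies $\langle\Phi\circ f,\Psi\circ f\rangle=0$ for all $f\in\mathcal F$. By Fact \ref{f:myc} there is $P\subseteq\widehat V$ of size $\cc$ such that, for each $f\in\mathcal F$, the family $(\Phi\circ f)_{\Phi\in P}$ is orthonormal.

By Fact \ref{f:bessel}, each pair $(f,h)\in\mathcal F\times\mathcal B$ rules out only countably many $\Phi\in P$. In total at most $|\mathcal B|+\aleph_0<\cc$ members of $P$ are ruled out, and any other one will do.
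\end{proof}

The device of finding a set of size $\cc$ which meets each bad set in a countable set is familiar from Gruenhage's problem on covering the line by translates; see \cite{DK}.

\section{A countably compact group without convergent sequences}

We can now answer Question \ref{q:vd}.

\begin{theorem}[\cite{HMRS}]\label{t:main}
The Boolean group $2^{\cc}$ has a countably compact subgroup of size $\cc$ in which every convergent sequence is trivial.
\end{theorem}

\begin{proof}
Let $V=[\cc]^{<\omega}$ and $I=[\omega,\cc)$. List all one-to-one sequences in $V$, with repetitions allowed, as $\{f_\alpha:\alpha\in I\}$, so that $f_\alpha(k)\subseteq\alpha$ for every $k$. This is possible because there are $\cc$ such sequences and $\operatorname{cf}(\cc)>\omega$: give each sequence in turn a large enough unused index, and put $k\mapsto\{k\}$ at the indices left over.

For $\xi\in I$, close $\{\xi\}$ off in $\omega$ steps to get a countable set $D_\xi\subseteq\cc$ such that
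\[
\xi\in D_\xi,\qquad\text{and}\qquad f_\alpha(k)\subseteq D_\xi\ \text{ for all }\alpha\in D_\xi\cap I,\ k\in\omega.
\]
For $\alpha<\cc$ let $T_\alpha=\{\xi\in I:\alpha\in D_\xi\}$.

\medskip

\emph{The coordinates.} Choose characters $\Phi_\xi$ of $V$ by recursion on $\xi\in I$. At stage $\xi$ the characters already chosen generate a group $\Gamma$ of size less than $\cc$, and we let $\Phi_\xi$ be given by Lemma \ref{l:main} for
\[
\mathcal F=\{f_\alpha:\alpha\in D_\xi\cap I\}\qquad\text{and}\qquad
\mathcal B=\{\Psi\circ f:\Psi\in\Gamma,\ f\in\mathcal F\}.
\]

\begin{claim}\label{c:dense}
If $\alpha\in I$, $E\subseteq T_\alpha$ is finite and $\sigma\in 2^E$, then there are infinitely many $k$ such that $\Phi_\xi(f_\alpha(k))=\sigma(\xi)$ for all $\xi\in E$.
\end{claim}

\begin{proof}[Proof of the claim]
For non-empty $F\subseteq E$, the choice of $\Phi_{\max F}$ guarantees that $M\bigl(\prod_{\xi\in F}\Phi_\xi\circ f_\alpha\bigr)=0$. Multiplying out, we see that
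\[
g=\prod_{\xi\in E}\bigl(1+\sigma(\xi)\,\Phi_\xi\circ f_\alpha\bigr)
\]
has $M(g)=1$. So $g(k)\neq0$ for infinitely many $k$, and these $k$ are as required.
\end{proof}

\emph{The generators.} By recursion on $\alpha<\cc$ we choose points $x_\alpha\in2^I$ such that, writing $H(a)=\prod_{\beta\in a}x_\beta$ for $a\in V$,
\begin{enumerate}[\upshape (1)]
\item $x_\alpha(\xi)=\Phi_\xi(\{\alpha\})$ for all $\xi\in T_\alpha$, and
\item if $\alpha\in I$, then $x_\alpha$ is a cluster point of the sequence $H\circ f_\alpha$.
\end{enumerate}
For $\alpha<\omega$ take any point satisfying (1). Let $\alpha\in I$. The sequence $H\circ f_\alpha$ is already defined, as $f_\alpha(k)\subseteq\alpha$. If $\xi\in T_\alpha$ then $f_\alpha(k)\subseteq D_\xi$, that is, $\xi\in T_\beta$ for every $\beta\in f_\alpha(k)$. So (1) for these $\beta$ yields
\begin{equation}\label{e:agree}
H(f_\alpha(k))(\xi)=\Phi_\xi(f_\alpha(k))\qquad(\xi\in T_\alpha,\ k\in\omega).
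\end{equation}
By Claim \ref{c:dense}, every tail of $H\circ f_\alpha$ therefore has a dense projection to $2^{T_\alpha}$. By compactness, the closure in $2^I$ of each tail projects onto $2^{T_\alpha}$, and so does the intersection of these decreasing closed sets. Hence some point $x_\alpha$ of this intersection satisfies (1), and the recursion continues.

\medskip

The map $H\colon V\to2^I$ is a homomorphism. Let $\G\subseteq 2^I\simeq2^{\cc}$ be its range. No sequence $H\circ f_\alpha$ converges: as $\alpha\in T_\alpha$, its $\alpha$-th coordinate takes both values infinitely often, by \eqref{e:agree} and Claim \ref{c:dense}. In particular no $f_\alpha$ lies in $\operatorname{Ker}(H)$, so $\operatorname{Ker}(H)$ is finite and $|\G|=\cc$. Finally, every one-to-one sequence in $\G$ equals $H\circ f_\alpha$ for some $\alpha\in I$. It thus has the cluster point $x_\alpha\in\G$ and does not converge.
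\end{proof}

Question \ref{q:comfort} is settled by the diagonal argument of Nov\'ak and van Douwen \cite{No,vD}, which here needs no further recursion.

\begin{corollary}[\cite{HMRS}]
There are countably compact groups $\G_0,\G_1\subseteq 2^{\cc}$ whose product is not countably compact.
\end{corollary}

\begin{proof}
In the proof above, list each sequence at both an even and an odd index. Let $J_0$ and $J_1$ consist of the finite ordinals together with the even, respectively odd, ordinals below $\cc$. By (2), both groups $\G_i=\{H(a):a\in[J_i]^{<\omega}\}$ are countably compact.

Recall that $\operatorname{Ker}(H)$ is finite. The group $\G_0\cap\G_1$ contains the image of $[\omega]^{<\omega}$, so it is infinite. It is also countable, because $H(a)=H(b)$ with $a\subseteq J_0$ and $b\subseteq J_1$ implies $a\setminus\omega\subseteq a\triangle b\in\operatorname{Ker}(H)$. A countable, countably compact group is compact, hence discrete by Baire's theorem, hence finite. So $\G_0\cap\G_1$ is not countably compact, and its diagonal copy is closed in $\G_0\times\G_1$.
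\end{proof}

\section{Concluding remarks and questions}

We first show that little is hidden in the appeal to Mycielski's theorem.

\begin{remark}\label{r:direct}
For a Boolean group, the set $P$ in Lemma \ref{l:main} can be obtained without Fact \ref{f:myc}. Let $V=[\omega]^{<\omega}$ and $\mathcal F=\{f_i:i\in\omega\}$. Take finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $\omega$ such that $f_i(k)\subseteq F_n$ for $i\leqslant n$ and $k<8^n$, and let $\ell(j)=\min\{n:j\in F_n\}$. Choose independent fair signs $\varepsilon(j,s)$ for $j\in\omega$ and $s\in2^{<\omega}$, and define characters
\[
\Phi_t(a)=\prod_{j\in a}\varepsilon\bigl(j,t{\upharpoonright}\ell(j)\bigr)\qquad(t\in2^\omega).
\]
Fix $i,r\in\omega$ and consider the pairs $t,t'$ with $t{\upharpoonright}r\neq t'{\upharpoonright}r$. The expectation of $\Phi_t(a)\Phi_{t'}(a)$ vanishes unless $a\subseteq F_r$. As $f_i$ is one-to-one, the expectation of $A_n((\Phi_t\Phi_{t'})\circ f_i)^2$ is therefore at most $2^{|F_r|}8^{-n}$. For $n\geqslant i$ this random variable depends on $t,t'$ only through $(t{\upharpoonright}n,t'{\upharpoonright}n)$, which leaves at most $4^n$ possibilities. Its maximum over our pairs thus has expectation at most $2^{|F_r|}2^{-n}$. So, almost surely, these maxima tend to $0$ for all $i$ and $r$, and then $P=\{\Phi_t:t\in2^\omega\}$ works.
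\end{remark}

Lemma \ref{l:main} holds for all Abelian groups. Consequently the torsion-free case, which was left open in \cite{HMRS} and solved in \cite{FR}, requires only routine changes.

\begin{theorem}[Trianon Fraga and Rodrigues \cite{FR}]
Every torsion-free Abelian group of size $\cc$ carries a countably compact group topology in which all convergent sequences are trivial.
\end{theorem}

\begin{proof}
Let $V$ be the rational vector space with basis $\{e_\alpha:\alpha<\cc\}$. The given group has rank $\cc$, so it is isomorphic to a subgroup of $V$ containing this basis. Define $f_\alpha$, $D_\xi$ and $T_\alpha$ as in Theorem \ref{t:main}, reading ``$f_\alpha(k)\subseteq D$'' as ``the support of $f_\alpha(k)$ is contained in $D$''.

When choosing $\Phi_\xi$, put into $\mathcal F$ all multiples $mf_\alpha$ with $m\in\mathbb Z\setminus\{0\}$ and $\alpha\in D_\xi\cap I$; they are one-to-one. Let $\alpha\in I$, let $E\subseteq T_\alpha$ be finite, and put $z(k)=(\Phi_\xi(f_\alpha(k)))_{\xi\in E}\in\T^E$. If the integers $m_\xi$ are not all zero, then $M\bigl(\prod_{\xi\in E}(\Phi_\xi\circ f_\alpha)^{m_\xi}\bigr)=0$, by the choice made at the largest $\xi$ with $m_\xi\ne0$. Thus $M(g\circ z)=\int_{\T^E}g$ for trigonometric polynomials $g$, and by uniform approximation for all continuous $g$. So $z$ visits each non-empty open subset of $\T^E$ infinitely often. This replaces Claim \ref{c:dense}.

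Now define a homomorphism $H\colon V\to\T^I$ on the lines $\mathbb Qe_\alpha$ by recursion. Pick $x_\alpha\in\T^I$ satisfying (1) and (2) as before, with $e_\alpha$ in place of $\{\alpha\}$. On $\mathbb Qe_\alpha$, let the $\xi$-th coordinate of $H$ be $\Phi_\xi$ if $\xi\in T_\alpha$, and otherwise any character sending $e_\alpha$ to $x_\alpha(\xi)$. This preserves \eqref{e:agree}. Again no $H\circ f_\alpha$ converges, so $\operatorname{Ker}(H)$ is finite, hence trivial. In the topology induced by $H$, each one-to-one sequence in $V$ diverges and has some $e_\alpha$ as a cluster point. Therefore every subset of $V$ containing the basis is countably compact.
\end{proof}

As in \cite{FR}, the monoid generated by the basis is then a countably compact cancellative topological semigroup which is not a group, that is, a counterexample to Wallace's problem.

\medskip

The ultrafilter $p$ was used only to define the mean $M$, and nothing makes the cluster points $x_\alpha$ limits along a common ultrafilter. So the argument does not decide the following.

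\begin{question}[\cite{HMRS}]
Does $\ZFC$ prove that, for some free ultrafilter $q$ on $\omega$, there is an infinite topological group in which every sequence has a $q$-limit and only trivial sequences converge?
\end{question}

\end{document}
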